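\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\swapnumbers
\theoremstyle{plain}
\newtheorem{Theo}{Theorem}[subsection]
\newtheorem{Prop}[Theo]{Proposition}
\newtheorem{Cor}[Theo]{Corollary}
\newtheorem{Lemma}[Theo]{Lemma}
\theoremstyle{definition}
\newtheorem{Defn}[Theo]{Definition}
\newtheorem{Remark}[Theo]{Remark}
\newtheorem{Exam}[Theo]{Example}

\newcommand{\A}{\mathfrak{A}}
\newcommand{\K}{\mathfrak{K}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\pp}{\mathsf{p}}
\newcommand{\ii}{\mathsf{i}}
\newcommand{\kk}{\mathsf{k}}
\newcommand{\ad}{\mathsf{l}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\Mod}{Mod}

\begin{document}

\title[Almost split sequences]{\sc Almost split sequences from Nakayama duality without finiteness conditions}
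\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lin and Liu constructed almost split sequences in an abelian category with a Nakayama functor, assuming that there are enough projective or injective objects and that the domain of the functor is Hom-reflexive and Krull-Schmidt. For sequences ending with finitely presented objects, we remove all these assumptions. More generally, a nonprojective object $M$ with a local endomorphism ring ends an almost split sequence as soon as $\Ext^1(M,-)$ embeds in a functor with a representable dual. For sequences starting with finitely copresented objects, we show that Hom-reflexivity alone suffices, and we prove a converse. Over a field or a complete noetherian local ring, the conclusion holds for the Kronecker representations in the given category if and only if the domain of the Nakayama functor is Hom-reflexive.
\end{abstract}

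\maketitle

\section*{Introduction}

Almost split sequences were discovered by Auslander and Reiten in the study of artin algebras; see \cite{AuR}. Over an arbitrary ring, Auslander proved that a finitely presented nonprojective module with a local endomorphism ring ends such a sequence in the category of all modules; see \cite[(II.5.1)]{A2}. Krause extended this theory to locally finitely presented categories by means of flat covers; see \cite{Kr14,Kr19}, and \v{S}aroch showed that no other module is an ending term; see \cite{Sar}. In a general abelian category, one extracts an almost split sequence from an Auslander-Reiten duality once both end terms are known to have local endomorphism rings; see \cite[(2.3)]{LNP}. This is usually ensured by a finiteness condition; see \cite{LeZ,LiN}.

Let $\A$ be an abelian category over a commutative ring $R$, with a Nakayama functor $\nu:\cP\to\A$ in the sense of Liu and Niu \cite{LiN}. Assuming that $\cP$ is Hom-reflexive and Krull-Schmidt, Lin and Liu proved the following two statements; see \cite[(2.5.1)]{LL}. If $\A$ has enough projective objects, then every strongly indecomposable nonprojective object presented over $\cP$ ends an almost split sequence. If $\A$ has enough injective objects, then every strongly indecomposable noninjective object copresented over $\nu\cP$ starts one. Since then, Lin and Zhu have constructed Nakayama functors on compact projective objects; see \cite{LZ}. Martsinkovsky and Torrecillas Jover have studied objects $M$ of a Grothendieck category over a field for which $\Hom(M,-)$ is copresented by exact functors preserving colimits. They obtain both Auslander-Reiten formulas, one of them with a continuous dual; see \cite[(6.17)]{MT}, and almost split sequences under additional finiteness conditions; see \cite[(6.32), (6.36)]{MT}.

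Our purpose is to find out which hypotheses of Lin and Liu's theorem are needed. For the first statement, none is: {\it in any abelian category with a Nakayama functor, every strongly indecomposable nonprojective object presented over $\cP$ ends an almost split sequence}; see (\ref{main}). We deduce this from a theorem that involves no projective objects and asks only that $\Ext^1(M,-)$ embed in a functor with a representable dual; see (\ref{exist}). It also yields almost split sequences in the setting of \cite{MT} with no finiteness condition; see (\ref{cocomplete}). We do not try to prove that the translate of $M$ is indecomposable, which may be false. Instead, we observe that its endomorphism ring is a dual module, and hence compact enough for a minimal idempotent to cut out the starting term.

For the second statement, we show that {\it Hom-reflexivity alone suffices}; see (\ref{main}). Some hypothesis must remain, as a simple module over $k[x,y]$ need not start an almost split sequence; see (\ref{plane}). In Section 4, we prove that Hom-reflexivity is the right one. The category $\K$ of Kronecker representations in $\A$ inherits a Nakayama functor. {\it If $R$ is a field or, more generally, a complete noetherian local ring, then the second statement holds in $\K$, with finitely presented ending terms, if and only if $\cP$ is Hom-reflexive}; see (\ref{converse}). Over an arbitrary noetherian local ring, the same is true after adding a condition on simple modules, which cannot be omitted. We do not treat the converse over other base rings. As a consequence, the completeness assumption in Auslander's theorem on sequences starting with artinian modules \cite[(II.6.3), (II.6.6)]{A2} is necessary in a precise sense; see (\ref{algebras}).

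\section{Preliminaries}

This section sets up the notation and proves the compactness lemma that will replace the Krull-Schmidt assumption.

\subsection{\sc Dual modules}\label{duals}
Throughout, $R$ is a commutative ring, $I_R$ is a minimal injective cogenerator for $R$-modules, and $D=\Hom_R(-,I_R)$. All categories and functors are $R$-linear, and $\A$ is an abelian category. The elements of $DV$ are called {\it forms} on $V$. A module $V$ is {\it reflexive} if the evaluation map $V\to D^2V$, which is always injective, is bijective. Since $D^2$ is exact, reflexive modules are closed under submodules, quotients and extensions. An infinite direct sum $\bigoplus V_i$ of nonzero modules is not reflexive, because a nonzero form on $\prod DV_i$ vanishing on $\bigoplus DV_i$ is not an evaluation.

For a submodule $U$ of $V$, let $U^\perp$ be the module of forms vanishing on $U$. We call a subset of $DV$ {\it closed} if it is a coset of some $U^\perp$, that is, the set of all extensions of a form on $U$. Thus, closed sets are nonempty. The injectivity of $I_R$ gives the following facts.
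\begin{enumerate}[(C1)]
\item A nonempty intersection of two closed sets is closed, and so is the intersection of any chain of closed sets.
\item For a linear map $\alpha:V\to W$, we have $(D\alpha)(U^\perp)=(\alpha^{-1}U)^\perp$ if $U\subseteq W$, and $(D\alpha)^{-1}(U^\perp)=(\alpha U)^\perp$ if $U\subseteq V$. Hence images and nonempty preimages of closed sets under $D\alpha$ are closed.
\end{enumerate}

\subsection{\sc Minimal idempotents}
The first part of the next lemma is a linear version of the argument of Numakura \cite{Num} and Ellis \cite{Ell} for compact semigroups; compare its use for injective envelopes in \cite{Sin}. The second part is familiar from the theory of algebraically compact modules; see \cite{ZZ}.

\begin{Lemma}\label{idem}
Let $\Sigma$ be an $R$-algebra, identified as a right $\Sigma$-module with $DV$ for some left $\Sigma$-module $V$.
\begin{enumerate}[$(1)$]
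\item Every closed subsemigroup $S$ of $(\Sigma,\cdot)$ contains an idempotent $e$ such that $eSe$ is a group with identity $e$.
\item If $\Sigma\ne0$ has no idempotents other than $0$ and $1$, then it is local.
\end{enumerate}
\end{Lemma}

\begin{proof}
Right multiplications in $\Sigma$ are duals of linear maps, so (C2) applies to them.

(1) By (C1) and Zorn's Lemma, there is a minimal closed set $L\subseteq S$ with $SL\subseteq L$, and a minimal closed subsemigroup $L'$ of $L$. Take $e\in L'$. Since $L'e$ is a closed subsemigroup of $L'$, it equals $L'$. Then $\{x\in L'\mid xe=e\}$ is nonempty, so it is a closed subsemigroup and equals $L'$. In particular, $e^2=e$.

Let $a\in eSe\subseteq L$. The minimality of $L$ gives $Sa=L$, and so $ba=e$ for some $b\in S$. Then $(ebe)a=e$. Every element of the monoid $eSe$ thus has a left inverse, and $eSe$ is a group.

(2) Given $a\in\Sigma$, apply (1) to $S=1+\Sigma a$. If $e=1$, then $1-a$ is invertible. If $e=0$, then $ba=1$ for some $b$, and the nonzero idempotent $ab$ equals $1$. Hence $a$ or $1-a$ is invertible.
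\end{proof}

An object is {\it strongly indecomposable} if its endomorphism ring is local. A category is {\it Krull-Schmidt} if its objects are finite direct sums of such objects. It is {\it Hom-reflexive} or {\it Hom-noetherian} if all its morphism modules are reflexive or noetherian, respectively.

\begin{Cor}\label{KS}
An object $X$ of $\A$ with $\End(X)$ reflexive is a finite direct sum of strongly indecomposable objects.
\end{Cor}

\begin{proof}
The ring $\End(X)$ has no infinite set of orthogonal idempotents, so $X$ is a finite direct sum of indecomposable objects. The endomorphism ring $\Sigma$ of each of them is reflexive, and Lemma \ref{idem}(2) applies with $V=D\Sigma$.
\end{proof}

\subsection{\sc Extensions}
We use Yoneda extensions; the extension groups that we dualize will be sets. Write $u\eta$ and $\eta h$ for the pushout and the pullback of an extension
$$\eta:\quad 0\longrightarrow X\overset{f}{\longrightarrow}Y\overset{g}{\longrightarrow}Z\longrightarrow0.$$
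Thus $u\eta=0$ if and only if $u$ factors through $f$, and $\eta h=0$ if and only if $h$ factors through $g$. The extensions $\theta$ with $f\theta=0$ are those of the form $\eta h$, and the extensions $\theta$ with $\theta g=0$ are those of the form $u\eta$. A morphism is {\it injectively trivial} if all pushouts along it split, and {\it projectively trivial} if all pullbacks along it split. The quotients of $\A$ by these two ideals are $\overline{\A}$ and $\underline{\A}$, respectively.

A nonzero $\xi\in\Ext^1(M,N)$ is an {\it almost split sequence} if $u\xi=0$ for every $u:N\to X$ that is not a section, and $\xi h=0$ for every $h:Z\to M$ that is not a retraction. In this case $M$ and $N$ are strongly indecomposable, the two morphisms of $\xi$ are minimal, and either end term determines $\xi$ up to isomorphism; see \cite[(II.4)]{A2}.

\section{Almost split sequences in abelian categories}

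Here we prove an existence theorem in an arbitrary abelian category $\A$. Functors denoted by $F$ or $G$ are covariant, from $\A$ to $R$-modules. If $DF\cong\A(-,T)$, then $\End(T)\cong DF(T)$ as right $\End(T)$-modules, and so Lemma \ref{idem} applies to $\End(T)$.

\subsection{\sc Translates}
We first isolate the properties that lead to an Auslander-Reiten duality.

\begin{Defn}
A {\it translate} of an object $M$ is an object $T$ with a form $t$ on $\Ext^1(M,T)$ satisfying the following conditions.
\begin{enumerate}[(T1)]
\item For any $X$, every form on $\Ext^1(M,X)$ is $\eta\mapsto t(u\eta)$ for some $u:X\to T$.
\item For any $Z$ and any nonzero $\eta\in\Ext^1(Z,T)$, there is $h:M\to Z$ with $t(\eta h)\neq0$.
\end{enumerate}
\end{Defn}

\begin{Prop}\label{transl}
Suppose that $G=\Ext^1(M,-)$ is a subfunctor of a functor $F$ with $DF\cong\A(-,T)$. Then some direct summand of $T$ is a translate of $M$. If $\Ker F(f)\subseteq G(T)$ for every monomorphism $f:T\to Y$, then $T$ itself is a translate.
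\end{Prop}

\begin{proof}
Let $\tilde t\in DF(T)$ correspond to $1_T$, so that $u:X\to T$ corresponds to $\tilde t\circ F(u)$. Let $t$ be the restriction of $\tilde t$ to $G(T)$. Since forms on $G(X)$ extend to $F(X)$, the pair $(T,t)$ satisfies (T1).

Assume the additional condition. Let $\eta\in\Ext^1(Z,T)$, with monomorphism $f$, satisfy $t(\eta h)=0$ for all $h:M\to Z$. Then $\tilde t$ vanishes on $\Ker G(f)=\Ker F(f)$, and hence factors through $F(f)$. This says that $1_T$ factors through $f$, that is, $\eta=0$.

In general, $S=\{s\in\End(T)\mid t\circ G(s)=t\}=1+G(T)^\perp$ is a closed subsemigroup. Choose $e\in S$ by Lemma \ref{idem}, and write $e=\iota\pi$ with $\iota:T_0\to T$ and $\pi\iota=1$. Put $t_0=t\circ G(\iota)$. Since $t=t_0\circ G(\pi)$, the pair $(T_0,t_0)$ satisfies (T1). If $a\in\End(T_0)$ and $t_0\circ G(a)=t_0$, then $\iota a\pi\in eSe$, and so $a$ is invertible.

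Now let $\eta\in\Ext^1(Z,T_0)$, with monomorphism $f$, satisfy $t_0(\eta h)=0$ for all $h$. Then $t_0$ factors through $G(f)$. By (T1), we have $t_0=t_0\circ G(uf)$ for some $u$. Hence $uf$ is invertible and $\eta=0$.
\end{proof}

\subsection{\sc Auslander-Reiten duality}
Call a form on $\A(M,Z)$ {\it continuous} if it vanishes on $g\circ\A(M,Y)$ for some epimorphism $g:Y\to Z$. Such a form is defined on $\underline{\A}(M,Z)$. For Grothendieck categories, compare the following result with \cite{Kr19} and \cite[(6.17)]{MT}.

\begin{Theo}\label{duality}
Let $(T,t)$ be a translate of $M$.
\begin{enumerate}[$(1)$]
\item There is an isomorphism $\overline{\A}(X,T)\cong D\Ext^1(M,X)$, natural in $X$.
\item The natural map $\Ext^1(Z,T)\to D\underline{\A}(M,Z)$ sending $\eta$ to $h\mapsto t(\eta h)$ is injective, and its image consists of the continuous forms. It is bijective if $Z$ is a quotient of a projective object or if $\underline{\A}(M,Z)$ is reflexive.
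\end{enumerate}
\end{Theo}

\begin{proof}
(1) The map $\A(X,T)\to D\Ext^1(M,X)$ of (T1) is surjective and kills the injectively trivial morphisms. If it kills $u$, then $t(u\eta h)=0$ for all $\eta\in\Ext^1(Z,X)$ and $h:M\to Z$. So $u\eta=0$ by (T2), and $u$ is injectively trivial.

(2) Injectivity is (T2). The form attached to $\eta$ is continuous, since $\eta g=0$ for the epimorphism $g$ of $\eta$. Conversely, let $\lambda$ vanish on $g\circ\A(M,Y)$, where $g$ is the epimorphism of some $\theta\in\Ext^1(Z,X)$. Then $\theta h\mapsto\lambda(h)$ is a well-defined form on a submodule of $\Ext^1(M,X)$. Extending it and using (T1), we find $u:X\to T$ with $\lambda(h)=t(u\theta h)$ for all $h$. So $\lambda$ is the image of $u\theta$.

Put $V=\underline{\A}(M,Z)$, and let $W\subseteq DV$ be the image. If $g:Y\to Z$ is an epimorphism with $Y$ projective, then $V=\A(M,Z)/g\circ\A(M,Y)$, and so $W=DV$. In any case, a morphism that is not projectively trivial fails to factor through some epimorphism, so no nonzero element of $V$ is killed by $W$. If $V$ is reflexive, this means that $D(DV/W)=0$, whence $W=DV$.
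\end{proof}

\subsection{\sc The existence theorem}
A second use of Lemma \ref{idem} produces the starting term.

\begin{Theo}\label{exist}
Let $M$ be a strongly indecomposable nonprojective object of an abelian $R$-category $\A$. Suppose that $\Ext^1(M,-)$ embeds in a functor $F$ with $DF\cong\A(-,T)$. Then there is an almost split sequence $0\to N\to Y\to M\to0$ in $\A$, where $N$ is a direct summand of $T$.
\end{Theo}

\begin{proof}
By Proposition \ref{transl}, $M$ has a translate $(T_0,t_0)$ with $T_0$ a direct summand of $T$. Choose a nonzero form $\lambda$ on $\End(M)$ that vanishes on the radical. It is continuous, because some epimorphism onto $M$ is not a retraction. By Theorem \ref{duality}(2), there is a nonzero $\xi_0\in\Ext^1(M,T_0)$ with $t_0(\xi_0a)=\lambda(a)$ for all $a\in\End(M)$. If $h:Z\to M$ is not a retraction, then $t_0(\xi_0hh')=\lambda(hh')=0$ for all $h':M\to Z$. So $\xi_0h=0$ by (T2).

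Let $\xi_1\in\Ext^1(M,T)$ be the pushout of $\xi_0$ along the inclusion, and let $f$ be its monomorphism. The endomorphisms $s$ of $T$ with $s\xi_1=0$ form the image of $DF(f)$. Hence $S=\{s\in\End(T)\mid s\xi_1=\xi_1\}$ is a closed subsemigroup. Choose $e\in S$ by Lemma \ref{idem}, write $e=\iota\pi$ with $\iota:N\to T$ and $\pi\iota=1$, and put $\xi=\pi\xi_1$. Then $\xi\neq0$, and $\xi h=0$ for every $h$ that is not a retraction. Moreover, any $a\in\End(N)$ with $a\xi=\xi$ is invertible, since $\iota a\pi\in eSe$.

Finally, let $u:N\to X$ satisfy $u\xi\ne0$. The epimorphism $g$ of $u\xi$ is not a retraction, so $\xi g=0$. Therefore $\xi=vu\xi$ for some $v:X\to N$. Then $vu$ is invertible, and $u$ is a section. Thus $\xi$ is almost split.
\end{proof}

\subsection{\sc Copresentations by exact functors}
We now verify the hypothesis for copresentations of the kind considered in \cite{MT}. The use of the Snake Lemma follows \cite{Kr03} and \cite[(2.3.2)]{LL}.

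\begin{Theo}\label{copres}
Let $0\to\A(M,-)\to F_0\to F_1$ be an exact sequence of functors, where each $F_j$ is exact and $DF_j\cong\A(-,E_j)$. Let $T$ be the kernel of the induced morphism $E_1\to E_0$. Then $T$ is a translate of $M$. The ending terms of the almost split sequences starting with direct summands of $T$ are exactly the strongly indecomposable nonprojective direct summands of $M$.
\end{Theo}

\begin{proof}
Put $F=\Coker(F_0\to F_1)$, so that $DF\cong\A(-,T)$. For an extension $\eta:0\to X\to Y\to Z\to0$, the Snake Lemma gives an exact sequence
$$\A(M,Y)\longrightarrow\A(M,Z)\overset{\partial_\eta}{\longrightarrow}F(X)\longrightarrow F(Y),$$
natural in $\eta$. Taking $Z=M$, we obtain a natural transformation $\Ext^1(M,-)\to F$ given by $\eta\mapsto\partial_\eta(1_M)$. It is linear because the two functors are, and it is injective by exactness. As $\partial_\eta(h)=\partial_{\eta h}(1_M)$, its image contains the kernel of $F(X)\to F(Y)$. So $T$ is a translate by Proposition \ref{transl}.

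For a direct summand $M'$ of $M$, the functor $\Ext^1(M',-)$ also embeds in $F$. Thus Theorem \ref{exist} applies whenever $M'$ is strongly indecomposable and nonprojective. Conversely, let $\xi\in\Ext^1(Z,N)$ be almost split with $N$ a direct summand of $T$. By (T2), $\xi h\ne0$ for some $h:M\to Z$, and this $h$ must be a retraction.
\end{proof}

\begin{Cor}\label{cocomplete}
Let $\A$ be cocomplete with a generator, and let $M$ be strongly indecomposable and nonprojective. If $\A(M,-)$ is the kernel of a morphism between exact functors preserving coproducts, then $M$ ends an almost split sequence. This applies, in particular, if $M$ has a presentation by compact projective objects.
\end{Cor}

\begin{proof}
The dual of an exact functor preserving coproducts sends colimits to limits. It is representable by the Special Adjoint Functor Theorem, and we may apply Theorem \ref{copres}.
\end{proof}

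\section{Application to Nakayama functors}

We return to the setting of \cite{LL} and remove the hypotheses that are not needed there.

\subsection{\sc Nakayama duality}
Let $\cP$ be a full additive subcategory of projective objects of $\A$, closed under isomorphisms. A {\it Nakayama functor} is a functor $\nu:\cP\to\A$ with isomorphisms $\A(X,\nu P)\cong D\A(P,X)$, natural in $X\in\A$ and $P\in\cP$; see \cite[(5.4)]{LiN}. The objects $\nu P$ are injective. Two applications of this duality give a natural isomorphism
\begin{equation}\label{double}
\A(\nu P,\nu P')\cong D^2\A(P,P').
\end{equation}
It identifies $\nu$ with the evaluation map, as one checks on identities and extends by naturality. So $\nu$ is fully faithful if and only if $\cP$ is Hom-reflexive.

Let $\A^+$ consist of the cokernels of morphisms $P_1\to P_0$, and $\A^-$ of the kernels of morphisms $\nu P_1\to\nu P_0$, where $P_1,P_0\in\cP$. These are $\A^+(\cP)$ and $\A^-(\mathcal I_\nu)$ in the notation of \cite{LL}. They are closed under cokernels and under kernels, respectively; see \cite[(2.1.1), (2.1.2)]{LL}. Hence both are closed under direct summands. As idempotents split, $\nu$ extends to the direct summands of objects of $\cP$, and this changes neither $\A^+$ nor $\A^-$. We shall therefore assume that $\cP$ is closed under direct summands.

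For a presentation $\delta:P_1\overset{d}{\to}P_0\to M\to0$ over $\cP$, put $\tau_\delta M=\Ker(\nu d)$. Taking $F_j=\A(P_j,-)$ in Theorem \ref{copres}, we obtain the following statement.

\begin{Prop}\label{naka}
The object $\tau_\delta M$ is a translate of $M$. Its direct summands start almost split sequences ending with exactly the strongly indecomposable nonprojective direct summands of $M$. \qed
\end{Prop}

By Theorem \ref{duality}, the formula $\overline{\A}(X,\tau_\delta M)\cong D\Ext^1(M,X)$ of \cite[(2.3.3)]{LL} holds without enough injective objects. In the other formula, the passage to continuous forms is unavoidable, even when $\cP$ is Hom-finite.

\begin{Exam}
Let $R=k$ be a field, and consider the quiver with arrows $\alpha_n:0\to1$ for $n\ge1$ and $\beta:1\to2$. Let $\A$ consist of the representations in which each vector at $0$ is killed by almost all $\beta\alpha_n$. This class is closed under subobjects, quotients and direct sums. Let $\cP$ be additively generated by the projective representations $P_1,P_2$. Taking for $\nu P_j$ the largest subobject in $\A$ of the injective representation at $j$, we get a Nakayama functor. The simple object $S_1$ has a presentation $\delta:P_2\to P_1\to S_1\to0$, and $\tau_\delta S_1=S_2$.

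Let $Z$ have $Z_0=k$ and $Z_2=0$, with the vectors $\alpha_n(1)$ forming a basis of $Z_1$. An extension of $Z$ by $S_2$ in $\A$ amounts to a form $\beta:Z_1\to k$ killing almost all basis vectors. So $\Ext^1(Z,S_2)$ has countable dimension. Its pullback along $z\in Z_1=\A(S_1,Z)$ splits only if $\beta(z)=0$. Hence $\underline{\A}(S_1,Z)=Z_1$, and the dual of this space has uncountable dimension.
\end{Exam}

\subsection{\sc Almost split sequences}
We can now state the strengthened form of \cite[(2.5.1)]{LL}.

\begin{Theo}\label{main}
Let $\A$ be an abelian $R$-category with a Nakayama functor $\nu:\cP\to\A$.
\begin{enumerate}[$(1)$]
\item Every strongly indecomposable nonprojective object $M$ of $\A^+$ ends an almost split sequence in $\A$. The starting term lies in $\A^-$ and is a direct summand of $\tau_\delta M$, for every presentation $\delta$ of $M$ over $\cP$.
\item If $\cP$ is Hom-reflexive, then $\A^+$ and $\A^-$ are Krull-Schmidt, and every indecomposable noninjective object $N$ of $\A^-$ starts an almost split sequence in $\A$ whose ending term lies in $\A^+$.
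\end{enumerate}
\end{Theo}

\begin{proof}
Statement (1) follows from Proposition \ref{naka}. Assume that $\cP$ is Hom-reflexive, so that $\nu$ is fully faithful. The endomorphism ring of an object of $\A^+$ or $\A^-$ is an $R$-subquotient of some $\End(P)\cong\End(\nu P)$, and hence is reflexive. By Corollary \ref{KS}, both categories are Krull-Schmidt.

Since $\nu$ is full, $N\cong\tau_\delta M$ for some presentation $\delta$ of an object $M\in\A^+$. As $N$ is not injective, (T2) shows that $M$ is not projective. So $M$ has a strongly indecomposable nonprojective direct summand. By Proposition \ref{naka}, this summand ends an almost split sequence starting with a nonzero direct summand of $N$, that is, with $N$.
\end{proof}

\begin{Remark}
In case (2), $\cP$ is Krull-Schmidt. The end terms are therefore related by the translations $\tau$ and $\tau^-$ defined from minimal presentations in \cite[(2.4.3)]{LL}, since these preserve strong indecomposability; see \cite[(2.4.5)]{LL}.
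\end{Remark}

Lin and Liu note in \cite[(2.5.3)]{LL} that they know of no analogue of Statement (2) for finitely copresented modules over an arbitrary ring. The unconditional analogue fails already for simple modules.

\begin{Exam}\label{plane}
Let $R=k[x,y]$ with $k$ a field, let $\A=\Mod R$, and let $\nu=-\otimes_RI_R$ on the finitely generated projective modules. The ideal $\mathfrak n=(x,y)$ has the Koszul presentation $\delta:R\to R^2\to\mathfrak n\to0$. So $\tau_\delta\mathfrak n$ is the annihilator of $\mathfrak n$ in $I_R$, namely the simple module $R/\mathfrak n$. But $\End(\mathfrak n)=R$ is a nonlocal domain, so $\mathfrak n$ has no strongly indecomposable direct summand. By Proposition \ref{naka}, the noninjective module $R/\mathfrak n\in\A^-$ starts no almost split sequence.
\end{Exam}

\section{Necessity of Hom-reflexivity}

In this section, we prove a converse of Theorem \ref{main}(2). For an abelian category $\A$ with a Nakayama functor $\nu:\cP\to\A$, consider the following property.
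\begin{enumerate}[(AR)]
\item[(AR)] Every strongly indecomposable noninjective object of $\A^-$ starts an almost split sequence whose ending term lies in $\A^+$.
\end{enumerate}
If $N$ starts such a sequence ending with $M$, then $N$ is a direct summand of every $\tau_\delta M$ by Theorem \ref{main}(1). Property (AR) is vacuous in a semisimple category, so it cannot detect Hom-reflexivity by itself. We shall test it on Kronecker representations.

\subsection{\sc Kronecker representations}
Let $\K$ be the abelian category of quadruples $X=(X_1,X_2;\alpha,\beta)$, where $\alpha,\beta:X_1\to X_2$ are morphisms in $\A$. The functor $X\mapsto X_j$ has a left adjoint $\pp_j$ and a right adjoint $\ii_j$. These are exact and fully faithful, and are given, with the canonical injections and projections, by
$$\pp_1A=(A,A^2),\qquad \pp_2A=(0,A),\qquad \ii_1A=(A,0),\qquad \ii_2A=(A^2,A).$$
Let $\cQ$ consist of the objects isomorphic to $\pp_1P\oplus\pp_2P'$ with $P,P'\in\cP$. It is Hom-reflexive if and only if $\cP$ is. Since $\ii_j\nu P$ represents $D\K(\pp_jP,-)$, we have a Nakayama functor $\nu:\cQ\to\K$ with $\nu\pp_jP=\ii_j\nu P$. A morphism $\pp_2P\to\pp_1P'$ is a pair of morphisms $a,b:P\to P'$, and its image under $\nu$ is given by $(\nu a,\nu b):(\nu P)^2\to\nu P'$.

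Let $E$ be a nonzero direct summand of $\nu P$, and let $\phi\in\End(E)$. We shall use the two objects
$$(0,E)=\Ker\big(\ii_2E\to\ii_1E^2\big),\qquad (E,E;1,\phi)\cong\Ker\big((\phi,-1):\ii_2E\to\ii_1E\big)$$
of $\K^-$. Neither is injective, since each is a proper subobject of $\ii_2E$ with the same second component, and an endomorphism of $\ii_2E$ is determined by that component.

Whenever an object $P\in\cP$ is fixed, we write $\Gamma=\End(P)$, $J=\rad\Gamma$ and $H=\A(P,-)$. The exact functor $H$ takes values in right $\Gamma$-modules, and $H\nu P=D\Gamma$ is injective. Since $\Hom_\Gamma(C,D\Gamma)\cong DC$ for every right $\Gamma$-module $C$, we have
$$\A(X,E)\cong\Hom_\Gamma(HX,HE)$$
for every direct summand $E$ of $\nu P$. In particular, $H$ identifies the direct summands of $\nu P$, and the morphisms between them, with those of $D\Gamma$.

For an ideal $B$ of $\Gamma$, the annihilator of $B$ in $D\Gamma$ is $D(\Gamma/B)$. This submodule is fully invariant, that is, stable under all endomorphisms of $D\Gamma$. Its endomorphism ring is $D^2(\Gamma/B)$, and restriction of endomorphisms is the canonical map $D^2\Gamma\to D^2(\Gamma/B)$.

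\subsection{\sc Simple modules}
The first test object controls the socle of $D\Gamma$.

\begin{Lemma}\label{socle}
Suppose that $\K$ satisfies {\rm(AR)}. Then $\cP$ is Krull-Schmidt, and for every $P\in\cP$, each nonzero uniform submodule of $D\Gamma$ contains a simple submodule.
\end{Lemma}

\begin{proof}
Let $E$ be an indecomposable direct summand of $\nu P$. As $HE$ is an indecomposable injective module, $N=(0,E)$ is strongly indecomposable. Let $\xi\in\Ext^1(M,N)$ be almost split.

For $X\in\K$, let $\kk X$ be the kernel of $(\alpha,\beta):X_1^2\to X_2$. The injective resolution $0\to N\to\ii_2E\to\ii_1E^2\to0$ gives a natural isomorphism $\Ext^1(X,N)\cong\A(\kk X,E)$. The functor $\kk$ has a left adjoint $\ad$, where $\ad A$ is the cokernel of the corresponding morphism $\pp_2A\to(\pp_1A)^2$. Thus $\ad A=(A^2,A^4/A)$, the unit $A\to\kk\ad A$ is invertible, and $\ad$ is fully faithful.

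Let $x:\kk M\to E$ correspond to $\xi$. Since $Hx\ne0$, there is $y:P\to\kk M$ with $xy\neq0$. The pullback of $\xi$ along the adjoint morphism $\ad P\to M$ is then nonzero, so this morphism is a retraction. Hence we may take $M=\ad P'$, where $P'$ is a strongly indecomposable direct summand of $P$. Now $x:P'\to E$ kills every morphism $P\to P'$ that is not a retraction. These morphisms form the unique maximal submodule of the projective module $HP'$. So the image of $Hx$ is a simple submodule of $HE$, with projective cover $HP'$.

The injective envelope of any nonzero uniform submodule of $D\Gamma$ is such an $HE$, which proves the second claim. Every simple $\Gamma$-module embeds in $D\Gamma$, and therefore has a projective cover. Thus $\Gamma$ is semiperfect; see \cite[(27.6)]{AnF}, and $\cP$ is Krull-Schmidt.
\end{proof}

Next, we use an analogue of a Pr\"ufer module to bound the size of the socle.

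\begin{Lemma}\label{residue}
Suppose that $\K$ satisfies {\rm(AR)} and that $R$ is complete noetherian local. Then $\Gamma/J$ is reflexive for every $P\in\cP$.
\end{Lemma}

\begin{proof}
By Lemma \ref{socle}, we may assume that $K=\Gamma/J$ is a division ring. We first show that the socle $DK$ of $D\Gamma$ is finite dimensional over $K$.

Suppose not. Then $\nu P$ has a direct summand $E$ such that $HE$ is an injective envelope of $K^{(\mathbb N)}$. Extend the shift $(z_0,z_1,\ldots)\mapsto(z_1,z_2,\ldots)$ to $\phi\in\End(E)$, and put $N=(E,E;1,\phi)$. The ring $\End(N)$ is the centralizer of $\phi$. Restriction to the socle maps it to the centralizer of the shift, which is a power series ring over $K$, and reflects invertibility. So $N$ is strongly indecomposable. By (AR), it is a direct summand of an object $T$ with $\K(-,T)\cong DF$, where $F$ is a quotient of $\K(Q,-)$ for some $Q\in\cQ$.

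A nonzero form on $\Gamma$ vanishing on $J$ defines a morphism $P\to\nu P$ that kills every morphism into $P$ other than a retraction. Its image $S$ is therefore a simple object, and $HS\cong K$. A strongly indecomposable projective object $P'$ has at most one maximal subobject, so $\A(P',S)$ has dimension at most one over $\End(S)$. Consequently, $F(\pp_1S)$ is finite dimensional over $\End(S)$.

For $X\in\K$, define an ascending chain of subgroups of $\A(S,X_1)$ by
$$W_0(X)=0,\qquad W_{n+1}(X)=\{w\in\A(S,X_1)\mid \beta w\in\alpha W_n(X)\}.$$
For $X=T$, the two maps $\A(S,T_1)\to\A(S,T_2)$ are the duals of $\End(S)$-linear maps $F(\pp_2S)\to F(\pp_1S)$. By (C2), each $W_n(T)$ is the annihilator of an $\End(S)$-subspace of $F(\pp_1S)$. So the chain is eventually constant for $T$, and hence for $N$. But $W_n(N)$ is the kernel of $\phi^n$ on $\A(S,E)\cong K^{(\mathbb N)}$, and these kernels increase strictly. This is a contradiction.

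Now let $A$ be the image of $R$ in $K$, and $\kappa\subseteq K$ its field of fractions. Then $DK=\Hom_\kappa(K,D\kappa)$. An infinite dimensional vector space has a dual of strictly larger dimension, so both $K$ and $D\kappa$ are finite dimensional over $\kappa$.

Let $\mathfrak q_1,\ldots,\mathfrak q_n$ be distinct primes of height one in $A$. The map $\kappa\to\bigoplus_i\kappa/A_{\mathfrak q_i}$ is surjective, because a torsion module over the semilocalization of $A$ at these primes is the direct sum of its localizations. Dualizing, we obtain $n\le\dim_\kappa D\kappa$. So $A$ has finitely many primes of height one, and $\dim A\le1$. Then $\kappa/A$ is artinian. By Matlis duality, $A$ and $\kappa/A$ are reflexive, and hence so are $\kappa$ and $K$.
\end{proof}

\subsection{\sc Lifting morphisms}
In this subsection and the next, we assume that $R$ is noetherian local with maximal ideal $\m$, that $\K$ satisfies (AR), and that $\Gamma/J$ is reflexive for every $P\in\cP$.

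Then $\cQ$ is Krull-Schmidt, and its morphism modules modulo the radical are reflexive. So (\ref{double}) gives maps
$$\rho:\ \K(\nu Q,\nu Q')\cong D^2\K(Q,Q')\longrightarrow\K(Q,Q')/\rad(Q,Q').$$
For $Q=Q'$, this is restriction to the socle of $D\End(Q)$, and hence a ring homomorphism. Passing to direct sums, we see that $\rho$ always respects composition. By $\End(f)$ we mean the endomorphism ring of a morphism $f$ in the category of morphisms.

\begin{Lemma}\label{lift}
For $j=0,1$, let $Q_j\in\cQ$ be nonzero, and let $E_j$ be the image of an idempotent $e_j\in\End(\nu Q_j)$ with $\rho(e_j)=1$. Let $f:E_1\to E_0$ be a morphism such that $\End(f)$ is local and $\Ker f$ is not injective. Then there exist a morphism $d:Q_1\to Q_0$ and sections $u_j:E_j\to\nu Q_j$ with $\nu(d)u_1=u_0f$.
\end{Lemma}

\begin{proof}
Put $N=\Ker f$. By injectivity of the $E_j$, the ring $\End(N)$ is a nonzero quotient of $\End(f)$. So it is local, and the quotient map reflects invertibility. Let $M\in\K^+$ end the almost split sequence starting with $N$, and let $d:Q_1'\to Q_0'$ give a minimal presentation of $M$ over $\cQ$; see \cite[(2.1.1)]{LL}. By minimality, $\Delta=\End(d)$ is local.

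The object $N$ is a direct summand of $\Ker(\nu d)$. Lift the inclusion and the projection to morphisms $u:f\to\nu d$ and $v:\nu d\to f$. Then $vu$ is invertible, and we may assume that $vu=1$.

The ring $\Delta$ is the kernel of the map $\End(Q_1')\times\End(Q_0')\to\K(Q_1',Q_0')$ sending $(a_1,a_0)$ to $da_1-a_0d$. By (\ref{double}) and the exactness of $D^2$, we get $\End(\nu d)=D^2\Delta$. Let $\bar\Delta$ be the image of $\Delta$ in $\prod_j\End(Q_j')/\rad\End(Q_j')$. It is local and reflexive, so $\rho$ maps $\End(\nu d)$ into $D^2\bar\Delta=\bar\Delta$.

Write $e_j=\iota_j\pi_j$ with $\iota_j:E_j\to\nu Q_j$, and put $x_j=\rho(u_j\pi_j)$ and $y_j=\rho(\iota_jv_j)$. Then $y_jx_j=\rho(e_j)=1$. So $(x_1y_1,x_0y_0)=\rho(uv)$ is a nonzero idempotent of $\bar\Delta$, and hence is the identity. Thus $Q_j$ and $Q_j'$ are isomorphic modulo the radical, and therefore isomorphic. Identifying them gives the result.
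\end{proof}

Now let $P$ be strongly indecomposable. The socle $D(\Gamma/J)$ of $D\Gamma$ is simple, since its endomorphism ring is the division ring $D^2(\Gamma/J)=\Gamma/J$.

\begin{Lemma}\label{conj}
Let $P\in\cP$ be strongly indecomposable, and let $C$ be a nonzero fully invariant submodule of $D\Gamma$ with essential socle. Then every element of $\End_\Gamma(C)$ is conjugate to the restriction of $\nu\gamma$, for some $\gamma\in\Gamma$.
\end{Lemma}

\begin{proof}
Let $E$ be a direct summand of $\nu P$ such that $HE$ is an injective envelope of $C$. Extend the given endomorphism to $\phi\in\End(E)$. The ring $\End(E)$ is local, and so is the centralizer of $\phi$. This centralizer is $\End(f)$ for $f=(\phi,-1):\ii_2E\to\ii_1E$.

Since $HE$ contains the socle of $D\Gamma$, Lemma \ref{lift} applies with $Q_1=\pp_2P$ and $Q_0=\pp_1P$. We obtain $a,b\in\Gamma$ and sections $u,v:E\to\nu P$ with
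$$\nu(a)u=v\phi,\qquad \nu(b)u=-v.$$
The second equation shows that $\nu(b)$ does not kill the socle, so $b$ is invertible. Therefore $u\phi=\nu(\gamma)u$ with $\gamma=-b^{-1}a$. Both $u$ and a retraction of $u$ can be viewed as endomorphisms of $D\Gamma$, so they preserve $C$. As $C$ is indecomposable, $u$ restricts to an automorphism of $C$.
\end{proof}

\subsection{\sc Local endomorphism rings}
Fix a strongly indecomposable $P\in\cP$. We shall prove that $\Gamma$ is reflexive. Call an ideal $B\subseteq J$ {\it good} if $\Gamma/B$ is reflexive and $D(\Gamma/B)$ has essential socle. For example, $J$ is good.

\begin{Lemma}\label{square}
If $B$ is good, then so is $B^2$.
\end{Lemma}

\begin{proof}
Put $\Gamma'=\Gamma/B^2$, $C=D\Gamma'$ and $C'=D(\Gamma/B)$. Since $C'$ is the annihilator of $B$ in $C$ and contains $CB$, it is essential in $C$. So $C$ has essential socle.

Let $\mathfrak N$ be the ideal of $\Sigma=\End_\Gamma(C)=D^2\Gamma'$ formed by the endomorphisms vanishing on $C'$. They kill $CB$, so their images lie in $C'$, and $\mathfrak N^2=0$. Since $\Gamma/B$ is reflexive, $\Sigma=\Gamma'+\mathfrak N$, and every unit of $\Sigma$ has the form $\gamma(1+n)$ with $\gamma$ a unit of $\Gamma'$ and $n\in\mathfrak N$. Conjugation by this unit sends $\phi\in\mathfrak N$ to $\gamma\phi\gamma^{-1}$. By Lemma \ref{conj}, one such conjugate lies in $\Gamma'$, and so $\phi\in\Gamma'$. Thus $\Sigma=\Gamma'$.
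\end{proof}

Following Bass \cite{Bas}, we call an ideal {\it T-nilpotent} if for every sequence $a_1,a_2,\ldots$ of its elements, some product $a_1\cdots a_n$ is zero.

\begin{Lemma}\label{Tnil}
The ideal $B_0=J\cap\bigcap_r\m^r\Gamma$ is T-nilpotent, and so is the image of $J$ in $\Gamma/\m\Gamma$.
\end{Lemma}

\begin{proof}
For the first claim, take $a_n\in B_0$ and $A=0$. For the second, take $a_n\in J$ and $A=\m\Gamma$. Suppose that no product $a_1\cdots a_n$ lies in $A$. Choose a right ideal $U\supseteq A$ maximal among those containing none of these products, and let $c_n$ be the class of $a_1\cdots a_n$ in $C=\Gamma/U$. Every nonzero submodule of $C$ contains $c_n$ for all large $n$, so $C$ is uniform. It has no simple submodule, because $0\neq c_{n+1}\in c_nJ$.

No $c_n\Gamma$ is finitely generated over $R$. Indeed, in the first case Krull's Intersection Theorem would give $c_{n+1}=0$, and in the second case $c_n\Gamma$ would have finite length. As $R$ is noetherian, we can choose $x_n\in c_n\Gamma$ outside $Rx_1+\cdots+Rx_{n-1}$. Extending one step at a time, we obtain $\lambda\in DC$ with $\lambda(x_n)\neq0$ for all $n$. This form vanishes on no nonzero $\Gamma$-submodule, so the corresponding map $C\to D\Gamma$ is injective. This contradicts Lemma \ref{socle}.
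\end{proof}

\begin{Lemma}\label{nil}
A T-nilpotent ideal $B$ of an $R$-algebra is nilpotent if $B/B^2$ is reflexive.
\end{Lemma}

\begin{proof}
A reflexive module over a noetherian ring has a finitely generated submodule with artinian quotient; see \cite[Theorem 12]{BEG}. Moreover, the reflexive vector space $B/(B^2+\m B)$ is finite dimensional. So there is a finitely generated $R$-submodule $U$ of $B$ such that $B/(U+B^2)$ is artinian and $B=U+B^2+\m B$. Applying K\"onig's Lemma to the nonzero products of generators of $U$, we get $U^n=0$ for some $n$.

Put $W=B^n/B^{n+1}$. The two properties of $U$ show that each element of $W$ is killed by a power of $\m$, and that $W=\m W$. Hence $W\otimes_RW=0$, and so its quotient $B^{2n}/B^{2n+1}$ is zero. Thus $A=B^{2n}$ satisfies $A=A^2$. If $A\ne0$, we can choose $a_1,a_2,\ldots\in A$ inductively with $a_1\cdots a_iA\neq0$ for all $i$. This is contrary to T-nilpotence.
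\end{proof}

\begin{Prop}\label{local}
The ring $\Gamma$ is reflexive.
\end{Prop}

\begin{proof}
It suffices to show that $B_0$ is good. Indeed, all $\Gamma/B_0^{2^i}$ are then reflexive by Lemma \ref{square}, and $B_0$ is nilpotent by Lemmas \ref{Tnil} and \ref{nil}. If $\m\Gamma=\Gamma$, then $B_0=J$ is good. So assume that $\m\Gamma\subseteq J$.

By Lemma \ref{square}, all $\Gamma/J^{2^i}$ are reflexive. By Lemmas \ref{Tnil} and \ref{nil}, some power of $J$ lies in $\m\Gamma$. So $\Gamma/\m\Gamma$ is reflexive, and hence finite dimensional over $R/\m$. It follows that each $\Gamma/\m^r\Gamma$ has finite length over $R$. It also follows that $\hat\Gamma=\varprojlim\Gamma/\m^r\Gamma$ is generated, as a module over the completion $\hat R$, by finitely many elements of $\Gamma$.

The submodule $C=\bigcup_rD(\Gamma/\m^r\Gamma)$ of $D\Gamma$ is fully invariant with essential socle, and $\End_\Gamma(C)=\hat\Gamma$. The image of $\hat R$ in $\hat\Gamma$ is central, so it lies in the image of $\Gamma$ by Lemma \ref{conj}. Therefore $\Gamma/B_0=\hat\Gamma$.

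In particular, $\Gamma/B_0$ is noetherian. Every nonzero submodule of $D(\Gamma/B_0)$ thus contains a uniform submodule, and hence a simple one by Lemma \ref{socle}. So $D(\Gamma/B_0)$ has essential socle. For $\lambda\in D(\Gamma/B_0)$, the module $\lambda\Gamma$ is finitely generated over $\hat R$, and its socle as a $\Gamma$-module is killed by $\m$. By the Artin-Rees Lemma, $\m^r\lambda\Gamma$ meets this socle trivially for large $r$, and so is zero. Hence $D(\Gamma/B_0)=C$. This gives $D^2(\Gamma/B_0)=\End_\Gamma(C)=\Gamma/B_0$, as required.
\end{proof}

\subsection{\sc The converse theorem}
We drop the standing assumptions and collect the results.

\begin{Theo}\label{converse}
Let $R$ be noetherian local. Let $\A$ be an abelian $R$-category with a Nakayama functor $\nu:\cP\to\A$, and let $\K$ be the category of Kronecker representations in $\A$. The following conditions are equivalent.
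\begin{enumerate}[$(1)$]
\item The category $\cP$ is Hom-reflexive.
\item The category $\K$ satisfies {\rm(AR)}, and $\End(P)/\rad\End(P)$ is reflexive for all $P\in\cP$.
\end{enumerate}
If $R$ is complete, or if $\cP$ is Hom-noetherian, then $\cP$ is Hom-reflexive if and only if $\K$ satisfies {\rm(AR)}.
\end{Theo}

\begin{proof}
Theorem \ref{main}(2), applied to $\K$, shows that (1) implies (2).

Assume (2). By Lemma \ref{socle}, it suffices to show that $\A(P,P')$ is reflexive for strongly indecomposable $P,P'\in\cP$. By Proposition \ref{local}, $\nu$ identifies $\End(P)$ with $\End(\nu P)$, and likewise for $P'$. So we may assume that $P\not\cong P'$, and then $\nu P\not\cong\nu P'$, as one sees by applying $\rho$.

Let $\phi:\nu P\to\nu P'$ be nonzero. Since $\nu P$ and $\nu P'$ are nonisomorphic indecomposable injective objects, $\Ker\phi$ is a nonzero proper subobject of $\nu P$. Hence $\Ker(\ii_1\phi)$ is not injective. The subalgebra $\End(\phi)$ of $\End(P)\times\End(P')$ is reflexive and has no nontrivial idempotent, so it is local by Lemma \ref{idem}(2). Applying Lemma \ref{lift} to $\ii_1\phi$, we obtain $\nu(a)u=v\phi$, where $a:P\to P'$ and $u,v$ are automorphisms of $\nu P$ and $\nu P'$. As $u$ and $v^{-1}$ lie in the image of $\nu$, so does $\phi$. By (\ref{double}), $\A(P,P')$ is reflexive.

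Finally, the second condition in (2) follows from the first if $R$ is complete, by Lemma \ref{residue}. If $\cP$ is Hom-noetherian, it holds because $\End(P)/\rad\End(P)$ has finite length over $R$.
\end{proof}

\begin{Remark}
The second condition in (2) cannot be omitted in general. Nagata constructed a discrete valuation ring $R$ whose field of fractions $\kappa$ has a completion $\hat\kappa$ of finite degree $n>1$; see \cite[Appendix, (E3.3)]{Nag}. Here $D\kappa\cong\hat\kappa$. Let $\A=\cP$ be the category of finite dimensional $\kappa$-spaces, with $\nu=-\otimes_\kappa\hat\kappa$. Then $\K$ is the category of finite dimensional modules over the Kronecker algebra, and so satisfies (AR). But $\kappa$ is not reflexive, since $D^2\kappa$ has dimension $n^2$.
\end{Remark}

For module categories, the condition on the ending terms in (AR) is automatic.

\begin{Cor}\label{algebras}
Let $\Lambda$ be an $R$-algebra with an identity, and put $\Lambda'=\left(\begin{smallmatrix}\Lambda&0\\ \Lambda\oplus\Lambda&\Lambda\end{smallmatrix}\right)$.
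\begin{enumerate}[$(1)$]
\item Let $R$ be a field. Then $\Lambda$ is finite dimensional if and only if every strongly indecomposable noninjective $\Lambda'$-module copresented by finite direct sums of copies of $D\Lambda'$ starts an almost split sequence in $\Mod\Lambda'$.
\item Let $R$ be noetherian local with maximal ideal $\m$, and let $\Lambda$ be finitely generated as an $R$-module. Then $\Lambda$ is $\m$-adically complete if and only if every strongly indecomposable noninjective artinian $\Lambda'$-module starts an almost split sequence in $\Mod\Lambda'$.
\end{enumerate}
\end{Cor}

\begin{proof}
Take $\A=\Mod\Lambda$, with $\nu=D\Hom_\Lambda(-,\Lambda)$ on the finitely generated projective modules. Then $\K=\Mod\Lambda'$. The codomain of a right almost split map of modules is finitely presented; see \cite[(4.4)]{Sar}. So every almost split sequence in $\K$ ends in $\K^+$.

Over a field, reflexive means finite dimensional. In case (2), $D^2\Lambda$ is the $\m$-adic completion of $\Lambda$. Moreover, $D\Lambda'$ is an artinian injective cogenerator, so $\K^-$ consists of the artinian modules. Both statements now follow from Theorem \ref{converse}.
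\end{proof}

\end{document}
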